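\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{Weakly $d$-Tverberg Complexes Need Not Be $d$-Tverberg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A simplicial complex is $d$-Tverberg if it is the nerve of a partition of every large general position point set in $\R^d$, and weakly $d$-Tverberg if points may be discarded first. We show that these notions differ for every $d\ge4$, answering a question of Frick and Jeffs. The dimension needed to use all points can exceed $d$ by a constant factor. On the other hand, every complex with $m$ facets is $d$-Tverberg for all $d\ge m-1$. This bound is sharp and answers a question of De Loera, Hogan, Oliveros, and Yang. Finally, for every fixed $d\ge2$, recognizing weakly $d$-Tverberg complexes is NP-complete.
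\end{abstract}

\section{Introduction}

By Tverberg's theorem~\cite{tverberg}, every large finite set in $\R^d$ has a partition into $r$ parts whose convex hulls have the $(r-1)$-simplex as their nerve. De Loera, Hogan, Oliveros, and Yang~\cite{dhoy} asked which other nerves are unavoidable. They call a complex $\Delta$ with vertex set $V$ \emph{$d$-Tverberg} if every sufficiently large set $X\subseteq\R^d$ in general position has a partition $(P_v)_{v\in V}$ that \emph{induces} $\Delta$, meaning that $\bigcap_{v\in\tau}\conv(P_v)\neq\emptyset$ exactly when $\tau\in\Delta$.

Frick and Jeffs~\cite{fj} call $\Delta$ \emph{weakly $d$-Tverberg} if it is always induced by a partition of some subset of $X$. Using a universality theorem of P\'or~\cite{por}, they characterized these complexes in terms of words. What separates their theorem from a solution of the original problem is the task of distributing the leftover points without creating new intersections. This can be done for trees and cycles~\cite{dhoy} and for cones~\cite{fj}. Oliveros and Torres~\cite{ot} gave extension arguments in the plane, and for bipartite graphs in high dimension. Frick and Jeffs asked whether the two classes always coincide. They do not, and one leftover point is enough to separate them.

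\begin{theorem}\label{thm:differ}
For every $d\ge4$ there is a complex on $24d+8$ vertices that is weakly $d$-Tverberg but not $d$-Tverberg.
\end{theorem}

One might hope that a few additional dimensions would make room for the leftover points. This also fails.

\begin{theorem}\label{thm:gap}
Let $t\ge0$ and $d\ge18t+24$. There is a weakly $d$-Tverberg complex that is not $D$-Tverberg for any $D\le d+t$.
\end{theorem}

De Loera, Hogan, Oliveros, and Yang asked whether some complex fails to be $d$-Tverberg in every dimension. We show that there is no such complex.

\begin{theorem}\label{thm:all}
Every complex $\Delta$ with at most $d+1$ facets is $d$-Tverberg. Moreover, $C_d(\dim\Delta+1)$ points suffice, where $C_d$ depends only on $d$.
\end{theorem}

The bound on the number of facets is sharp: by Helly's theorem, the boundary of the $(d+1)$-simplex is not a nerve of convex sets in $\R^d$. It was known that complexes with at most $d-1$ facets are weakly $d$-Tverberg~\cite{fj}.

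Frick and Jeffs also asked for the complexity of recognizing the two classes. We determine it for the weak class and give a lower bound for the other.

\begin{theorem}\label{thm:np}
Fix $d\ge2$. For a complex given by its facets, it is NP-complete to decide whether it is weakly $d$-Tverberg, and NP-hard to decide whether it is $d$-Tverberg.
\end{theorem}

The point sets behind Theorems~\ref{thm:differ} and~\ref{thm:gap} are simple. We take rapidly increasing points on a moment curve, as in the work of Bukh, Loh, and Nivasch~\cite{bln} and P\'or~\cite{por}, and add vertices of a simplex that encloses the curve. On such a set in $\R^D$, every empty intersection is certified by a string of $D+1$ parts. The part that receives the $k$-th vertex of the simplex may not occupy position $k$ of such a string. We construct complexes for which these prohibitions cannot be met, no matter how the curve is partitioned.

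\section{Background}

All complexes are finite, and every vertex is a face. A \emph{$d$-colorful word} on a set $\tau$ consists of $d+1$ successive orderings of $\tau$, called \emph{blocks}, where the last letter of each block also serves as the first letter of the next. A word $W$ \emph{$d$-colorfully represents} $\Delta$ if the nonempty faces of $\Delta$ are exactly the sets on which $W$ has a $d$-colorful subword. Subwords need not be contiguous.

\begin{theorem}[Frick and Jeffs~\cite{fj}]\label{thm:fj}
A complex is weakly $d$-Tverberg if and only if some word $d$-colorfully represents it. A cone is $d$-Tverberg if and only if it is weakly $d$-Tverberg.
\end{theorem}

\subsection{Certificates and gaps.}

We will work with non-faces rather than faces.

\begin{definition}
A \emph{marked word of dimension $D$} is a word $W$ on alphabet $V$, together with a set $J\subseteq\{0,\dots,D\}$ and a letter $y_k\in V$ for each $k\in J$. A \emph{certificate} is a string $a=(a_0,\dots,a_D)$ of letters such that
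\begin{itemize}
\item $W$ is a concatenation $U_0\cdots U_D$ of possibly empty factors, where $a_k$ does not occur in $U_k$, and
\item $a_k\ne y_k$ for all $k\in J$.
\end{itemize}
The marked word \emph{represents} $\Delta$ if the non-faces of $\Delta$ are exactly the sets that contain all letters of some certificate.
\end{definition}

\begin{example}
For $D=2$ and $J=\emptyset$, the only certificate of $123123$ is $(3,2,1)$, from the factorization $12\,|\,31\,|\,23$. So this word represents a hollow triangle. With the mark $y_1=2$ it represents a filled triangle.
\end{example}

Fix a factorization for each certificate $a$, and let $s_k(a)$ be the length of $U_0\cdots U_{k-1}$. Write $a_{<k}=(a_0,\dots,a_{k-1})$, and define $a_{\ge k}$ and $a_{>k}$ likewise. We record two facts.

\medskip
\noindent\textbf{Splicing.} If $a,b$ are certificates and $s_k(a)\ge s_k(b)$, then $a_{<k}b_{\ge k}$ is a certificate. If also $s_{k+1}(b)\ge s_{k+1}(c)$ for a certificate $c$, then $a_{<k}b_kc_{>k}$ is a certificate. In both cases the corresponding factors cover $W$ from left to right, and we trim their overlaps. In particular, \emph{at least one of the two splices $a_{<k}b_{\ge k}$ and $b_{<k}a_{\ge k}$ is a certificate}.

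\medskip
\noindent\textbf{Non-occurrence.} If $a$ is a certificate, there are no positions $q_0\le\dots\le q_D$ such that $W$ has the letter $a_k$ at $q_k$ for all $k$. Otherwise, the map sending $k$ to the index of the factor containing $q_k$ would be a nondecreasing self-map of $\{0,\dots,D\}$ without a fixed point.

\begin{lemma}\label{lem:unmarked}
A word $d$-colorfully represents $\Delta$ if and only if it represents $\Delta$ as a marked word of dimension $d$ with $J=\emptyset$.
\end{lemma}

\begin{proof}
We show that $W$ has a colorful subword on $\tau$ exactly when no certificate has all its letters in $\tau$. This is clear if $|\tau|=1$, so let $|\tau|\ge2$. Given a colorful subword and a string $a$ over $\tau$, we can pick $a_0,\dots,a_d$ from the successive blocks. By non-occurrence, $a$ is not a certificate.

Conversely, suppose there is no certificate over $\tau$. Let $p_0$ be the first position of a letter of $\tau$, and let $p_{k+1}$ be least such that all of $\tau$ occurs in positions $p_k,\dots,p_{k+1}$. The letter at $p_{k+1}$ occurs only once in this range. If $p_{k+1}$ failed to exist for some $k\le d$, then cutting just before $p_1,\dots,p_k$ would give a certificate. So $p_0,\dots,p_{d+1}$ exist. Keep these positions, and between each consecutive pair keep one occurrence of every other letter of $\tau$. The result is a colorful subword.
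\end{proof}

\begin{definition}
A \emph{gap system} assigns to each $v\in V$ finitely many pairwise disjoint open intervals, different from $\R$, called the \emph{gaps} of $v$. Its \emph{$d$-complex} has as non-faces the sets $\tau$ for which $\R$ can be covered by at most $d+1$ gaps of vertices in $\tau$.
\end{definition}

\begin{lemma}\label{lem:gaps}
The $d$-complex of a gap system is weakly $d$-Tverberg.
\end{lemma}

\begin{proof}
Let $x_1<\dots<x_N$ consist of all finite endpoints of gaps, together with one point from each interval into which these endpoints divide $\R$. Let $B_i$ list the vertices with no gap containing $x_i$. Let $W$ consist of $d+1$ copies of $B_1$, then $d+1$ copies of $B_2$, and so on.

A cover by at most $d+1$ gaps splits the $x_i$ into consecutive groups, each inside one gap, and so gives a certificate. Conversely, let $a$ be a certificate. Its factorization has $d$ cuts, so some copy of $B_i$ lies in a single factor $U_{k(i)}$, and we may take $k(i)$ nondecreasing in $i$. Then $x_i$ lies in a gap of $a_{k(i)}$. Points with the same value of $k(i)$ lie in the same gap, because all endpoints are among the $x_i$. Hence at most $d+1$ gaps of letters of $a$ cover every $x_i$, and therefore cover $\R$. Now apply Lemma~\ref{lem:unmarked} and Theorem~\ref{thm:fj}.
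\end{proof}

\subsection{Marked words describe partitions of a curve with extra points.}

Fix $D,n\ge1$ and $M>n^2(D+1)^2$. Identify $\R^D$ with the hyperplane in $\R^{D+1}$ on which the coordinates sum to $1$. For $J\subseteq\{0,\dots,D\}$, let $X_N(J)$ consist of the standard basis vectors $e_k$ with $k\in J$, and of the multiples in this hyperplane of
\[
\gamma(p)=(1,M^p,M^{2p},\dots,M^{Dp}),\qquad p=1,\dots,N.
\]
Every square submatrix of a Vandermonde matrix with distinct positive nodes is nonsingular, so $X_N(J)$ is in general position. For $J=\emptyset$, the next lemma is the known description of Tverberg partitions of stretched sequences~\cite{bln,por}.

\begin{lemma}\label{lem:geometry}
Let $(P_v)_{v\in V}$ be a partition of $X_N(J)$ into $n$ nonempty parts. Let $W$ list the parts containing the curve points, in order, and let $y_k$ be the part containing $e_k$. This marked word represents the complex induced by the partition.
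\end{lemma}

\begin{proof}
Since the parts are nonempty, no certificate uses only one letter. So consider $\tau\subseteq V$ with $|\tau|\ge2$.

Suppose that the hulls of the parts in $\tau$ share a point $o$, and that $a$ is a certificate over $\tau$. Two disjoint sets of basis vectors have disjoint hulls, so some part uses a curve point to express $o$. Thus all coordinates of $o$ are positive. By Carath\'eodory's theorem, each part in $\tau$ expresses $o$ using at most $D+1$ points. As $e_k\notin P_{a_k}$, some curve point $\gamma(q_k)$ of $P_{a_k}$ contributes at least $o_k/(D+1)$ to coordinate $k$. It contributes at most $o_l$ to any coordinate $l$. Comparing coordinates $k$ and $k+1$ gives
\[
M^{q_k}\le (D+1)\frac{o_{k+1}}{o_k}\le (D+1)^2M^{q_{k+1}}.
\]
Hence $q_0\le\dots\le q_D$, contradicting non-occurrence.

Now suppose that the hulls have no common point. Separating their product from the diagonal gives linear functions $f_v(x)=\sum_k\alpha_{vk}x_k$, for $v\in\tau$, with $f_v>0$ on $P_v$ and $\sum_vf_v=0$. Put $A_k=\max_v|\alpha_{vk}|$, and let $a_k\in\tau$ minimize $\alpha_{vk}$. Then $\alpha_{a_kk}\le-A_k/n$. If $y_k\in\tau$, then $\alpha_{y_kk}>0$. So $a_k\ne y_k$ for all $k\in J$.

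Consider a curve point $\gamma(p)$ in a part $v\in\tau$, and put $\mu=\max_kA_kM^{kp}>0$. There is an index $k=k(p)$ with
\[
a_k\ne v\qquad\text{and}\qquad A_kM^{kp}\ge\mu/(nD).
\]
Indeed, an index attaining $\mu$ works unless its letter is $v$. In that case its term in $f_v(\gamma(p))>0$ is at most $-\mu/n$, so another term exceeds $\mu/(nD)$, and the index of that term works.

If $p<p'$ and $k(p)>k(p')$, multiplying the two resulting inequalities gives $M^{(p'-p)(k(p)-k(p'))}\le(nD)^2$, which is false. So $k(p)$ is nondecreasing. Placing position $p$ in the factor $U_{k(p)}$, and the letters outside $\tau$ in any compatible way, shows that $a$ is a certificate.
\end{proof}

Thus a $D$-Tverberg complex is represented by a marked word of dimension $D$ for every choice of $J$. The next two sections use only this consequence.

\section{A Complex That Is Weakly $d$-Tverberg but Not $d$-Tverberg}\label{sec:differ}

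We first build a small complex whose certificates are forced. Let $d\ge2$, and take real numbers $m_0<t_1<m_1<\dots<t_d<m_d$ with consecutive differences at least $5$. Put $t_0=-\infty$ and $t_{d+1}=\infty$. A \emph{frame} has vertices $w_0,\dots,w_d$, $u_1,\dots,u_d$, and $v_1,\dots,v_d$, with one gap each:
\[
w_k:\ (t_k-3,\,t_{k+1}+3),\qquad
u_k:\ (t_{k-1}-3,\,t_k-1),\qquad
v_k:\ (t_k+1,\,t_{k+1}+3).
\]
We call the $m_k$ \emph{core points}, and say that a gap containing $m_k$ has \emph{class} $k$. So class $k$ consists of those of $w_k,v_k,u_{k+1}$ that exist. A cover by at most $d+1$ gaps must use exactly one gap of each class. Gaps of consecutive classes overlap, except for the pairs $\{u_k,v_k\}$. The minimal non-faces of the resulting $d$-complex $F_d$ are therefore the transversals of the classes that contain no such pair. We call $\{w_0,\dots,w_d\}$ the \emph{base}.

\begin{lemma}\label{lem:rigid}
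Suppose a marked word of dimension $d$ represents a complex that has $F_d$ as an induced subcomplex. Then the certificates of the minimal non-faces of $F_d$ either all list the classes in increasing order, or all list them in decreasing order.
\end{lemma}

\begin{proof}
Let $\rho\cup\{b\}$ and $\rho\cup\{b'\}$ be minimal non-faces differing in one vertex, with certificates $a$ and $a'$. They are the only minimal non-faces in their union. If $b$ and $b'$ occupied different positions, we could cut between these positions. One splice would contain both $b$ and $b'$ and the other neither, so neither splice would be a certificate. Hence they occupy the same position. For every $k$, one of the splices at $k$ has no repeated letter, so $a_{<k}$ and $a'_{<k}$ contain the same elements of $\rho$. It follows that $a'$ arises from $a$ by replacing $b$ with $b'$. Every minimal non-face is linked to the base by such exchanges, so all their certificates list the classes in the same order.

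Let $S$ be an initial segment of this order. Suppose that $S$ separates class $k-1$ from class $k$, and also class $l-1$ from class $l$, where $k\neq l$. For $i\in\{k,l\}$ write $\{u_i,v_i\}=\{b_i,c_i\}$, with the class of $b_i$ in $S$. Substituting $b_k,c_l$ into the base gives a minimal non-face, and so does substituting $b_l,c_k$. Splice their certificates at the end of $S$. One splice is a transversal containing $u_k,v_k$, and the other is a transversal containing $u_l,v_l$. Both are faces, a contradiction. So every such $S$ is an initial or final segment of $0,\dots,d$, and the order is monotone.
\end{proof}

\noindent\textbf{The construction.} Fix $d\ge4$. For $i=1,2,3,4$, let $A_i$ be the frame with
\[
t_k=10k-20di\ \ (1\le k<d),\qquad m_k=10k+5-20di\ \ (0\le k<d),\qquad t_d=-5,\qquad m_d=0.
\]
Let $A_i'$ be its mirror image under $x\mapsto-x$, with the class labels carried along. The eight frames have disjoint vertex sets. Frames with odd $i$ have \emph{type} $j=2$, and those with even $i$ have type $j=d-2$. The \emph{slot} of a frame of type $j$ is the gap of its vertex $v_j$. We give every vertex two more gaps:
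\begin{itemize}
\item the vertices $w_d,v_d$ of $A_1$ and $A_2$ receive the slots of $A_3$ and $A_4$;
\item the vertices $w_d,v_d$ of $A_3$ and $A_4$ receive the slots of $A_1$ and $A_2$;
\item all other vertices of $A_1,\dots,A_4$ receive the slots of $A_1'$ and $A_2'$.
\end{itemize}
The mirrored frames are treated symmetrically. The three gaps of each vertex are disjoint. Let $\Delta$ be the $d$-complex of this gap system. It has $8(3d+1)$ vertices, and is weakly $d$-Tverberg by Lemma~\ref{lem:gaps}.

Since $j\le d-2$, the slot of $A_i$ lies in $(-20di,\,10d-20di)$. So no slot contains a core point of another frame. The added gaps are thus useless within a frame, and each frame induces a copy of $F_d$ in $\Delta$. Fix any marked word of dimension $d$ that represents $\Delta$. Lemma~\ref{lem:rigid} makes each frame increasing or decreasing.

\bigskip
\noindent\textbf{Claim 1:} The frames $A_1,\dots,A_4$ are all increasing or all decreasing. The same holds for $A'_1,\dots,A'_4$.

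\smallskip
\noindent\textbf{Proof of Claim 1:} Otherwise two of the bases have certificates $(w_0,\dots,w_d)$ and $(\tilde w_d,\dots,\tilde w_0)$. Their splices at $1$ are $(w_0,\tilde w_{d-1},\dots,\tilde w_0)$ and $(\tilde w_d,w_1,\dots,w_d)$. In each of these, all unbounded gaps point in the same direction. So neither is a certificate.

\bigskip
\noindent\textbf{Claim 2:} Suppose that $y$ received the slot of a frame $A$ of type $j$. Then some certificate has $y$ in position $j$ if $A$ is increasing, and in position $d-j$ if $A$ is decreasing.

\smallskip
\noindent\textbf{Proof of Claim 2:} Reversing the marked word reverses all certificates, so we may assume that $A$ is increasing. Classes and vertex names below refer to $A$. The vertex $y$ has a gap of class $j$, equal to that of $v_j$, and possibly one of class $d$. Its other gaps contain no core point. The set
\[
\tau=\{w_0,\dots,w_{j-1},\,y,\,v_{j+1},\,w_{j+2},\dots,w_d\}
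\]
is a non-face, so there is a certificate $a$ over $\tau$. By Lemma~\ref{lem:rigid}, we also have the certificates
\[
w=(w_0,\dots,w_d)\qquad\text{and}\qquad h=(w_0,\dots,w_{j-2},\,u_j,\,u_{j+1},\,w_{j+1},\dots,w_d).
\]

Suppose that $h_{<j+1}a_{\ge j+1}$ is a certificate, and take a cover by $d+1$ gaps of its letters. The $d-j$ letters of $a_{\ge j+1}$ must supply the classes $j+1,\dots,d$, and no letter supplies two of these. So $w_{j-1}$ is not among them. Hence the cover uses $u_j$ in class $j-1$. As $j+1<d$, it uses $v_{j+1}$ in class $j+1$. In class $j$ it can use $u_{j+1}$, which misses $v_{j+1}$, or the slot of $y$, which misses $u_j$. Neither choice gives a cover.

Thus the other splice $b=(a_0,\dots,a_j,w_{j+1},\dots,w_d)$ is a certificate. Its first $j+1$ letters supply the classes $0,\dots,j$, so they are $w_0,\dots,w_{j-1},y$ in some order. If $b_j=w_i$ with $i<j$, then $b_{<j}w_{\ge j}$ has no gap of class $i$, and $w_{<j}b_{\ge j}$ has no gap of class $j$. This contradicts splicing, so $b_j=y$.

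\begin{proof}[Proof of Theorem~\ref{thm:differ}]
Every vertex received the slots of two frames of types $2$ and $d-2$, and these frames have the same direction by Claim~1. By Claim~2, every vertex occupies position $2$ of some certificate. So no marked word of dimension $d$ with $2\in J$ represents $\Delta$. By Lemma~\ref{lem:geometry}, no partition of $X_N(\{2\})$ induces $\Delta$, for any $N$.
\end{proof}

\section{A Linear Dimension Gap}

In dimension $d+t$, certificates have $t$ spare positions, and a single mark may be avoidable. We will mark every position, and find one non-face on which $t+4$ of the marks each waste a position. Fix $t\ge0$ and $d\ge18t+24$, and put $\kappa=6t+3$ and $T=t+3$.

\bigskip
\noindent\textbf{The construction.} Let $Q$ be an integer that is large in terms of $d$, and let $p$ be a prime that is large in terms of $d$ and $Q$. Put $\Lambda=4dp^2+4$ and $\Gamma=\frac1Q\mathbb Z\cap[-\Lambda,\Lambda]$. The \emph{positive slots} are the intervals $(4c,4c+1)$ for $1\le c\le dp^2$. Divide them into $d$ consecutive \emph{rounds} of $p^2$ slots, and label the slots in each round by the elements of $\mathbb F_p^2$.

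Let $V_-$ be the set of nonempty open intervals contained in $(-\infty,1)$ whose endpoints lie in $\Gamma\cup\{-\infty\}$. Then $|V_-|\le|\Gamma|^2\le p^5$. So we can assign distinct polynomials $f_v\in\mathbb F_p[x]$ of degree at most $4$ to the elements $v\in V_-$. The gaps of $v$ are the interval $v$ itself and, in every round, the slots labeled $(x,f_v(x))$ for $x\in\mathbb F_p$. This is the superimposed code of Kautz and Singleton~\cite{ks}. Two of the polynomials agree in at most four places, so for $p>4d$ we have:
\begin{equation}\tag{$\ast$}\label{eq:code}
\text{among at most $d$ vertices of $V_-$, each has a slot in every round that the others lack.}
\end{equation}

Let $V_+$ be a disjoint mirror copy of $V_-$. Its vertices are intervals in $(-1,\infty)$, and their other gaps are negative. Let $\Delta$ be the $d$-complex of the gap system on $V_-\sqcup V_+$. It is weakly $d$-Tverberg by Lemma~\ref{lem:gaps}. The chains in Claim~3 below are minimal non-faces with $d+1$ vertices, so by Helly's theorem $\Delta$ is not $D$-Tverberg for $D<d$.

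Suppose for contradiction that $\Delta$ is $D$-Tverberg with $d\le D\le d+t$. By Lemma~\ref{lem:geometry}, it is represented by a marked word of dimension $D$ with marks $y_0,\dots,y_D$. The $2T+1$ positions $\kappa,\kappa+3,\dots,\kappa+6T$ lie in $[\kappa,D-\kappa]$. By mirror symmetry, we may therefore assume that there are positions
\[
\kappa\le j_0<\dots<j_T\le D-\kappa\qquad\text{with}\qquad j_{i+1}-j_i\ge3\quad\text{and}\quad y_{j_i}\in V_-.
\]
This assumption survives reversing the marked word. Fix a vertex $\alpha=(-\infty,\eta)\in V_-$ with $\eta>0$ that is not one of the marks.

\bigskip
\noindent\textbf{Windows.} A \emph{window} is an open interval of length $d^{-3}$ in $(2,\Lambda)$ that meets no gap of $\alpha$. Its \emph{markers} are the $2t+1$ points dividing it into equal parts. We write $E<E'$ if $E$ lies entirely to the left of $E'$. Fix windows $E_L\subseteq(2,3)$ and $E_R\subseteq(\Lambda-1,\Lambda)$. A string is \emph{sparse on} $E$ if the gaps of its letters contain at most $t$ markers of $E$. Two strings that are sparse on $E$ together leave a marker of $E$ uncovered.

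\bigskip
\noindent\textbf{Claim 3:} After possibly reversing the marked word, the following holds. For all windows $E_L<E<E'<E_R$ there is a certificate $r=r(E,E')$ such that, whenever $\kappa\le k\le D+1-\kappa$, the string $r_{<k}$ is sparse on $E'$ and the string $r_{\ge k}$ is sparse on $E$.

\smallskip
\noindent\textbf{Proof of Claim 3:} Choose points $z_1<\dots<z_d$ as follows. The first $4t+2$ are the markers of $E_L$ and $E$. The last $4t+2$ are the markers of $E'$ and $E_R$. The others are evenly spaced in the part of $E$ after its last marker. Put $K=(d+1)^{D+1}+1$. Since $Q$ is large, there are points $\theta_{l,1}<\dots<\theta_{l,2K}$ of $\Gamma$ strictly between $z_l$ and $z_{l+1}$. For $1\le\mu\le K$ and $1\le l\le d$ define
\[
I_l^\mu=(\theta_{l-1,2\mu-1},\,\theta_{l,2\mu})\in V_+,
\]
where $I_1^\mu$ starts at $0$ and $I_d^\mu$ ends at $\infty$. Each \emph{chain} $\{\alpha,I_1^\mu,\dots,I_d^\mu\}$ covers $\R$. Among all gaps of these vertices, only the interval $\alpha$ contains $-\Lambda$, and only the intervals $I_l^1,\dots,I_l^K$ contain $z_l$. So each chain is a minimal non-face. Choose a certificate for each. By the choice of $K$, there are $\mu<\nu$ whose certificates agree when superscripts are erased. Let $r$ be the certificate for $\mu$. It uses all $d+1$ vertices of its chain, so at most $t$ letters are repeated, and these occupy at most $2t$ positions.

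The unrepeated letters $I_l^\mu$ occur in $r$ in monotone order of $l$. If not, there are unrepeated indices $l<l'<l''$ and a cut that separates $l'$ from both $l$ and $l''$. Splice the two certificates at this cut. Each splice has an index that appears only with superscript $\mu$, and a larger index that appears only with superscript $\nu$. A cover by at most $d+1$ gaps of its letters must consist of the interval $\alpha$ and one interval for each index. So for some $h$ it uses $I_h^\mu$ and $I_{h+1}^\nu$, and it misses $\theta_{h,2\mu}$. Hence neither splice is a certificate, a contradiction.

Suppose that the order is increasing. An unrepeated letter $I_l^\mu$ with $l\le4t+2$ is preceded by at most $(4t+1)+2t+1<\kappa$ letters. Thus only repeated letters of $r_{\ge k}$ can cover markers of $E_L$ or $E$, and each covers at most one. So $r_{\ge k}$ is sparse on $E_L$ and $E$. In the same way, $r_{<k}$ is sparse on $E'$ and $E_R$. If the order is decreasing, the two halves of $r$ exchange roles.

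Finally, suppose that one pair of windows gives an increasing $r$ and another gives a decreasing $r'$. Then $r_{<\kappa}r'_{\ge\kappa}$ misses a marker of $E_R$, and $r'_{<\kappa}r_{\ge\kappa}$ misses a marker of $E_L$. This contradicts splicing. So all the chosen certificates have the same direction, and after a reversal they are all increasing.

\bigskip
From now on we use the direction given by Claim~3, and put $\lambda=D+1-\kappa$. The next claim says, roughly, that the middle letters of any certificate must cover the line from left to right.

\bigskip
\noindent\textbf{Claim 4:} Let $a$ be a certificate. There are no windows $E_L<E_{\kappa-1}<E_\kappa<\dots<E_\lambda<E_R$ such that
\begin{itemize}
\item $E_{\kappa-1}$ meets no gap of a letter of $a_{<\kappa}$,
\item $E_k$ meets no gap of $a_k$, for $\kappa\le k<\lambda$, and
\item $E_\lambda$ meets no gap of a letter of $a_{\ge\lambda}$.
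\end{itemize}

\noindent\textbf{Proof of Claim 4:} Suppose there are, and let $r^k=r(E_{k-1},E_k)$ for $\kappa\le k\le\lambda$. The string $a_{<\kappa}r^\kappa_{\ge\kappa}$ misses a marker of $E_{\kappa-1}$, so $s_\kappa(a)<s_\kappa(r^\kappa)$. The string $r^\lambda_{<\lambda}a_{\ge\lambda}$ misses a marker of $E_\lambda$, so $s_\lambda(a)>s_\lambda(r^\lambda)$. Hence for some $k$ we have
\[
s_k(r^k)>s_k(a)\qquad\text{and}\qquad s_{k+1}(a)\ge s_{k+1}(r^{k+1}).
\]
Then $r^k_{<k}\,a_k\,r^{k+1}_{>k}$ is a certificate. But its first and last pieces are sparse on $E_k$, and no gap of $a_k$ meets $E_k$. So a marker of $E_k$ is uncovered, a contradiction.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We construct a non-face whose certificates violate Claim~4. Put $l_i=j_i+2-i$ for $0\le i\le T$. Then
\[
\kappa+2\le l_0,\qquad l_{i+1}\ge l_i+2,\qquad l_T\le d-\kappa-1.
\]
By \eqref{eq:code}, the vertex $y_{j_i}$ has a slot $g_{l_i}$ in round $i+1$ that belongs to no other vertex of the set $\{\alpha,y_{j_0},\dots,y_{j_T}\}$. Call $y_{j_i}$ the \emph{owner} of $g_{l_i}$, and let $H_{l_i}$ be the middle third of this slot.

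For the remaining $l\in\{1,\dots,d\}$ choose intervals $H_l$ outside all slots, so that $H_1<\dots<H_d$ lie in $(3,\Lambda-1)$ and have lengths and mutual distances at least $1/(3d)$. For these $l$, choose $g_l\in V_+$ that contains $H_l$ and meets no other $H_{l'}$. We can do this so that $g_1$ starts at $0$, the interval $g_d$ ends at $\infty$, and consecutive members of $g_1,\dots,g_d$ overlap. Each such $g_l$ is its own owner.

Let $\tau$ consist of $\alpha$ and all the owners. The $d+1$ gaps $\alpha,g_1,\dots,g_d$ cover $\R$, so there is a certificate $a$ over $\tau$. The only vertex of $\tau$ with a gap meeting $H_l$ is the owner of $g_l$. Consecutive $g_l$ have different owners.

Now read $a_\kappa,\dots,a_{\lambda-1}$ while moving a pointer along the $g_l$. Start with $x_\kappa=\kappa+2$. If $a_k$ owns $g_{x_k}$, put $x_{k+1}=x_k+1$. Otherwise put $x_{k+1}=x_k$, and call step $k$ a \emph{stall}. This is well defined, as $x_k\le\lambda+2\le d$. In either case, $a_k$ does not own $g_{x_{k+1}}$.

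There are at least $i+1$ stalls up to and including step $j_i$. Indeed, by induction there are at least $i$ stalls before that step. If there are exactly $i$, then $x_{j_i}=l_i$. The owner of $g_{l_i}$ is the mark $y_{j_i}\ne a_{j_i}$, so step $j_i$ is a stall. Consequently
\[
x_\lambda\le\lambda+2-(T+1)\le d-\kappa-1.
\]

Each $H_l$ contains $D+1$ disjoint windows. So we can choose windows $E_\kappa<\dots<E_{\lambda-1}$ with $E_k\subseteq H_{x_{k+1}}$. The vertices $g_1,\dots,g_{\kappa+1}$ are distinct, so one of them, say $g_l$, does not occur in $a_{<\kappa}$. Choose $E_{\kappa-1}\subseteq H_l$. Likewise some $g_{l'}$ with $d-\kappa\le l'\le d$ is not among the $\kappa$ letters of $a_{\ge\lambda}$, and we choose $E_\lambda\subseteq H_{l'}$. These windows contradict Claim~4.
\end{proof}

\section{Every Complex Is $d$-Tverberg for Large $d$}

To prove Theorem~\ref{thm:all}, we will cover the whole point set by convex sets that respect the non-faces of $\Delta$. To realize the faces we need tight clusters of points. The following lemma is a positive fraction variant of P\'or's universality of vector sequences~\cite{por}, and we include a short proof.

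\begin{lemma}\label{lem:clusters}
For every $d\ge1$ there is $c>0$ with the following property. For every sufficiently large $X\subseteq\R^d$ in general position, there are affine functions $g_0,\dots,g_d$ such that each of the sets
\[
Y_k=\Big\{y\in X\ \Big|\ g_k(y)>(d+1)\sum_{l\ne k}|g_l(y)|\Big\}
\]
has at least $c|X|$ points.
\end{lemma}

\begin{proof}
Order $X$ arbitrarily, and put $M=(d+1)^2$. Consider points $x_0<\dots<x_{d+2}$ and an index $0\le k<d$. Let $Z$ consist of the $d-1$ points other than $x_k,\dots,x_{k+3}$. Let $\varphi$ and $\psi$ be nonzero affine functions vanishing on $Z\cup\{x_k\}$ and $Z\cup\{x_{k+3}\}$, respectively, and put
\[
\chi_k=\left|\frac{\varphi(x_{k+2})\,\psi(x_{k+1})}{\varphi(x_{k+1})\,\psi(x_{k+2})}\right|.
\]
Color the tuple by the set $\{k\mid\chi_k\ge M\}$.

The color of a long monochromatic sequence contains every $k$. To see this, let $Z$ be its first $k$ and last $d-1-k$ points. Projecting from $Z$ sends the other points to distinct points $\theta$ of a line, and $\chi_k$ is the cross-ratio
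\[
\frac{|\theta_3-\theta_1|}{|\theta_2-\theta_1|}\cdot\frac{|\theta_4-\theta_2|}{|\theta_4-\theta_3|}
\]
of four of them. Pass to a monotone subsequence with $2M$ steps, on which both factors are at least $1$. Its shortest step has at least $M$ steps on one side. Using the shortest step as $\theta_1\theta_2$ or as $\theta_3\theta_4$, we can make one factor at least $M$.

By Ramsey's theorem there is thus $N_0=N_0(d)$ such that any $N_0$ points contain $4d+1$ points on which all $\chi_k$ are at least $M$. Call the middle $2d+1$ of these $q_0,z_1,q_1,\dots,z_d,q_d$. Let $g_k$ be a nonzero affine function vanishing on the first $k$ and the last $d-k$ points. Then $|g_k/g_{k-1}|$ grows by a factor of at least $M$ from each middle point to the next. Normalize so that $|g_0(z_1)|=1$ and $|g_k(z_k)|=|g_{k-1}(z_k)|$. We get $|g_l(q_k)|\le|g_k(q_k)|/M$ for $l\ne k$. So $q_k\in Y_k$ for all $k$, after a choice of signs.

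By double counting over the $N_0$-subsets, $X$ has $\Omega(|X|^{4d+1})$ such tuples. The functions $g_k$ are determined by the signs and the $3d$ points other than the $q_k$. For some choice of these data, $|Y_0|\cdots|Y_d|=\Omega(|X|^{d+1})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\sigma_0,\dots,\sigma_{m-1}$ be the facets, where $m\le d+1$. A minimal non-face $\tau$ has at most $m$ vertices, since the sets $\tau\setminus\{v\}$ lie in different facets. With $g_k$ and $Y_k$ as in Lemma~\ref{lem:clusters}, define
\[
p_v=\sum_{k\,:\,v\in\sigma_k}g_k,\qquad
C_v=\Big\{x\ \Big|\ \sum_{u\in\tau}\big(p_v(x)-p_u(x)\big)>0\text{ for all minimal non-faces }\tau\ni v\Big\}.
\]
The sets $C_v$ are convex. For a minimal non-face $\tau$, the sums above add up to zero as $v$ ranges over $\tau$. Hence $\bigcap_{v\in\tau}C_v=\emptyset$.

If $v\in\sigma_k$, then $Y_k\subseteq C_v$. Indeed, a minimal non-face $\tau\ni v$ has a vertex outside $\sigma_k$, so for $y\in Y_k$ we have
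\[
\sum_{u\in\tau}\big(p_v(y)-p_u(y)\big)\ge g_k(y)-|\tau|\sum_{l\neq k}|g_l(y)|>0.
\]
Add small constants to the $p_v$ so that these inequalities persist and no two of the $p_v$ agree at a point of $X$. Then every $x\in X$ lies in $C_v$, where $v$ maximizes $p_v(x)$.

The sets $Y_k$ are disjoint. If $|X|\ge C_d(\dim\Delta+1)$ for a suitable $C_d$, then Tverberg's theorem partitions each $Y_k$ with $k<m$ into parts indexed by $\sigma_k$ whose hulls share a point. Assign these parts to the corresponding vertices, and assign each remaining point $x$ to the vertex maximizing $p_v(x)$. The nerve of the resulting partition contains every facet of $\Delta$. Since $P_v\subseteq C_v$ for all $v$, it contains no non-face.
\end{proof}

\section{Recognizing Weakly $d$-Tverberg Complexes}

For $d=2$, the $1$-skeleta of colorfully representable complexes are the polygon-circle graphs~\cite{fj,ot}, whose recognition is NP-complete by a theorem of Pergel~\cite{pergel}. For complexes, Lemma~\ref{lem:rigid} gives a direct reduction in every dimension $d\ge2$.

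\begin{proof}[Proof of Theorem~\ref{thm:np}]
We first show that the weak problem is in NP. A representing word can be shortened to polynomial length by keeping one colorful subword for each facet. The greedy procedure in Lemma~\ref{lem:unmarked} lets us check that every facet has a colorful subword, and that no non-face with at most $d+1$ vertices has one. It remains to check that $\Delta$ has no larger minimal non-face. By a standard criterion, this holds exactly when, for any $d+2$ facets, the vertices lying in at least $d+1$ of them form a face. Indeed, any $d+1$ such vertices share a facet. Conversely, a minimal non-face $\tau$ with at least $d+2$ vertices violates the criterion for facets containing $d+2$ of the sets $\tau\setminus\{v\}$.

For hardness we use that it is NP-complete to decide whether the vertices of a loopless digraph $G$ can be partitioned into two sets, neither containing a directed cycle~\cite{bokal}. Take a copy $F^x$ of $F_d$ for each vertex $x$ of $G$. Write $a^x$ for its vertex $w_0$, and call its other vertices \emph{private}. Let the faces of $\Delta_G$ be all sets of vertices $a^x$, together with the sets
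\[
\sigma\cup\rho,\qquad\text{where }\sigma\in F^x\text{ and }\rho\subseteq\{a^y\mid y\to x\}\text{ for some }x.
\]
Each $F^x$ is an induced subcomplex, and the facets can be listed in polynomial time.

Suppose that a word represents $\Delta_G$. Partition the vertices $x$ according to whether $F^x$ is increasing or decreasing in Lemma~\ref{lem:rigid}. Let $F^x$ be increasing, and consider the certificate $(a^x,w_1,\dots,w_d)$ of its base. If $y\to x$, then $\{a^y,w_1,\dots,w_d\}$ is a face, so $a^y$ occurs in the factor $U_0$. Thus the first occurrence of $a^y$ precedes that of $a^x$. Hence there is no directed cycle among the increasing vertices. Last occurrences give the same conclusion for the decreasing vertices.

Conversely, let $L,R$ be a partition into acyclic sets. Choose disjoint compact intervals $Z_x$, on the negative axis for $x\in L$ and on the positive axis for $x\in R$, so that arcs within either set point towards $0$. Draw the frame $F^x$ with all core points and finite endpoints in the interior of $Z_x$, mirrored if $x\in R$. Add the two components of $\R\setminus Z_x$ to the gaps of each private vertex of $F^x$. If $y\neq x$ and there is no arc $y\to x$, add a small neighborhood of $Z_x$ to the gaps of $a^y$. Overlapping gaps of one vertex are merged.

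No gap of any $a^x$ contains $0$, so these vertices form a face. Now consider a set containing a private vertex of $F^x$. If it also contains a private vertex of another frame, or some $a^y$ with $y\ne x$ and no arc $y\to x$, then three gaps cover $\R$. Otherwise, its vertices outside $F^x$ have no gap meeting $Z_x$, and it is a face exactly when its part in $F^x$ is. So $\Delta_G$ is the $d$-complex of this gap system, and it is weakly $d$-Tverberg.

Finally, adding a vertex with no gaps shows that the cone over $\Delta_G$ is then weakly $d$-Tverberg too. Conversely, deleting the apex from a word for the cone gives a word for $\Delta_G$. By Theorem~\ref{thm:fj}, the cone is $d$-Tverberg if and only if $G$ has the desired partition.
\end{proof}

\section{Concluding Remarks and Questions}

Colorful words do not characterize $d$-Tverberg complexes when $d\ge4$. Lemma~\ref{lem:geometry} gives a stronger necessary condition, but we do not have a characterization, and we do not know whether the class is decidable. Our constructions do not apply for $d\le3$, because Claim~2 needs both $j$ and $d-j$ to be at least $2$. The question from~\cite{dhoy,fj} of whether the $d$-Tverberg property is monotone in $d$ also remains open, although by Theorem~\ref{thm:all} each complex can fail to have the property in only finitely many dimensions. We close with three further questions.

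\begin{enumerate}
\item Is every weakly $3$-Tverberg complex $3$-Tverberg?
\item Is there a function $f$ such that every weakly $d$-Tverberg complex is $f(d)$-Tverberg? Theorem~\ref{thm:gap} would force $f(d)\ge\frac{19}{18}d-O(1)$.
\item Our examples rely on minimal non-faces with $d+1$ vertices. Do the two classes contain the same flag complexes?
\end{enumerate}

\end{document}
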